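\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\Log}{\operatorname{Log}}

\title{Integral characterization for Poincar\'e half-maps in any dimension and sharp bounds for invariant cones and limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Poincar\'e half-maps of a planar linear system are level curves of a single integral, as Carmona and Fern\'andez-S\'anchez showed. Their description has been the starting point of the uniform bounds for limit cycles of planar piecewise linear systems, but its proof relies on Jordan curves and is tied to the plane.

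We extend the characterization, together with the formula for the flight time, to linear systems of any dimension. We then analyze the level curves of three-dimensional homogeneous systems and prove that a two-zone system of this kind, continuous or not, has at most four isolated crossing invariant cones, counted with multiplicity. For planar two-zone systems we obtain at most three crossing limit cycles counted with multiplicity, and at most two when all the eigenvalues are real. The three bounds are sharp.
\end{abstract}

\textbf{Keywords:} Piecewise linear systems, Poincar\'e half-maps, Inverse Jacobi multipliers, Invariant cones, Limit cycles.

\textbf{MSC2020}: 34A26, 34A36, 34C05, 34C07.

\tableofcontents

\section{Introduction}\label{sec:intro}

The crossing dynamics of a piecewise linear system with two zones is governed by two Poincar\'e half-maps. For the planar system
\begin{equation}\label{eq:lienard}
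x'=Tx-y,\qquad y'=Dx-a
\end{equation}
and the section $\{x=0\}$, Carmona and Fern\'andez-S\'anchez \cite{CF} proved that the left half-map $y_0\mapsto y_1$ is characterized, on its natural domain, by
\begin{equation}\label{eq:planar}
\PV\int_{y_1}^{y_0}\frac{-y\,dy}{Dy^2-aTy+a^2}=\frac{k\pi T}{D\sqrt{4D-T^2}}.
\end{equation}
Here $k=0,1,2$ for $a>0$, $a=0$, $a<0$ respectively, and the right-hand side is read as zero for $k=0$. They proposed two continuations: an analogue in higher dimensions based on inverse Jacobi multipliers, and the optimal bound for the number of limit cycles.

The second one has advanced considerably. With the help of \eqref{eq:planar} and its consequences \cite{CFGN}, Carmona, Fern\'andez-S\'anchez and Novaes proved uniqueness of the limit cycle when there is no sliding region \cite{CFN1}, and the bound eight in general \cite{CFN2}. Recently, Xu and Yu \cite{XY} lowered this bound to three, the number reached by the example of \cite{HY12,LP}. Their theorem counts distinct cycles. For two saddles or proper nodes, Arakaki and Panazzolo \cite{AP} showed that each cycle has multiplicity at most two. For two nodes, a computer-assisted argument of Chen and Liu \cite{CL} bounds the total multiplicity by two.

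Much less is available outside the plane. A planar system is the restriction to $\{x_3=1\}$ of a homogeneous system in $\R^3$, and its limit cycles then become invariant cones. The pairs of matrices obtained in this way are special, because they share an invariant plane. Invariant cones have been studied for continuous systems \cite{CFPT,CFF} and for particular discontinuous families \cite{HY16}. We know of no previous sharp bound for an arbitrary pair of matrices.

This work deals with both continuations. For a linear vector field $L(\x)=M\x+\mathbf b$ in $\R^n$, let $K$ be the matrix with columns $L,ML,\dots,M^{n-1}L$. Informally, Theorem \ref{th:general} says that the following assertions are equivalent:
\begin{enumerate}
\item[a)] the flow takes $\x_0$ to $\x_1$ in time $\tau$;
\item[b)] for some integers $k_j$ of prescribed parity,
$$
\PV\int_{\x_1}^{\x_0}K(\x)^{-1}d\x=\pi\sum_jk_j\mathbf c_j-(\tau,0,\dots,0)^T,
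$$
where there is one explicit constant vector $\mathbf c_j$ for each pair of non-real eigenvalues.
\end{enumerate}
The last $n-1$ equations do not contain the flight time, and the first one provides it. For $n=2$ they are the two formulas of \cite{CF}.

For homogeneous systems in $\R^3$ one scalar integral suffices, and the study of its level curves yields the following sharp bounds, in which multiplicities are counted.
\begin{itemize}
\item Any two-zone homogeneous linear system in $\R^3$ has at most \emph{four} isolated crossing invariant cones (Theorem \ref{th:cones}).
\item Any planar two-zone linear system has at most \emph{three} crossing limit cycles (Theorem \ref{th:three}). This contains the theorem of \cite{XY}.
\item If all the eigenvalues are real, it has at most \emph{two} (Theorem \ref{th:two}). This contains the bounds of \cite{AP} and \cite{CL} quoted above.
\end{itemize}

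The idea behind the bound for cones is the following. Each half-map defines a curve, naturally written in a projective coordinate that sends its own tangency line to infinity. In that coordinate all these curves solve one differential equation $\Xi=0$, which contains no parameters. When one curve is written in the coordinate of the other, the equation becomes a strict inequality $\Xi>0$ on the relevant arc. A comparison argument then bounds the number of intersections.

Some ingredients have precedents. Slope maps come from \cite{CFPT}. Midpoint and half-length coordinates, and the comparison of two curves at points of equal slope, appear in the planar proof of \cite{XY}. The projective invariants that we use express the known relation between Lorentzian curvature and the Schwarzian derivative \cite{DO}.

Section \ref{sec:integral} contains the characterization in any dimension, and Section \ref{sec:slopes} its scalar form for homogeneous systems in $\R^3$. The resulting curves are analyzed in Section \ref{sec:analysis}. Invariant cones are counted in Section \ref{sec:cones} and planar limit cycles in Section \ref{sec:planar}. Section \ref{sec:conclusions} collects some conclusions.

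\section{Integral expression in any dimension: vector index-like function}\label{sec:integral}

Consider the system
\begin{equation}\label{eq:system}
\x'=L(\x)=M\x+\mathbf b,\qquad \x\in\R^n.
\end{equation}
Let $\Phi(t;\x)$ be its flow, $T$ the trace of $M$ and $p(\lambda)=\det(\lambda I-M)$. Put
$$
K(\x)=\big(L(\x)\,\big|\,ML(\x)\,\big|\cdots\big|\,M^{n-1}L(\x)\big),\qquad V=\det K.
$$
From $L(\Phi(t;\x))=e^{tM}L(\x)$ we get $V(\Phi(t;\x))=e^{Tt}V(\x)$. Thus $V$, when it is not identically zero, is an inverse Jacobi multiplier \cite{BG}, and each connected component of $\{V\ne0\}$ is invariant.

Nothing is lost by working in $\{V\neq0\}$. Indeed, if $L(\x_0)\ne0$, the affine subspace $\x_0+\operatorname{span}\{M^jL(\x_0):j\geqslant0\}$ is invariant, and the function $V$ of the restricted system does not vanish at $\x_0$.

For a rational function, $\PV\int$ will denote the mean of the two integrals obtained by going around all the real poles along small upper half-circles, or along small lower ones. For simple poles this is the Cauchy principal value.

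\begin{definition}
For $V(\x_0)V(\x_1)\ne0$, the vector index-like function is
$$
\mathcal F(\x_1,\x_0)=\PV\int_{\x_1}^{\x_0}K(\x)^{-1}d\x\in\R^n,
$$
where the integral is taken along the segment.
\end{definition}

If $f$ is holomorphic near the spectrum of $M$, let $[f]$ be the vector of coefficients, constant term first, of the polynomial of degree less than $n$ that is congruent to $f$ modulo $p$. Then
\begin{equation}\label{eq:Kf}
K(\x)[f]=f(M)L(\x).
\end{equation}
Let $\lambda_j=\alpha_j+i\beta_j$, $1\leqslant j\leqslant s$, be the distinct eigenvalues with $\beta_j>0$. Let $c_j$ be the function equal to $i/\lambda$ near $\lambda_j$, to $-i/\lambda$ near $\bar\lambda_j$ and to $0$ near the other eigenvalues, and set $\mathbf c_j=[c_j]\in\R^n$. Finally, let $\Pi_j=\{\x\in\R^n:\mathbf w_jL(\x)=0\}$, where $\mathbf w_j$ is a left eigenvector for $\lambda_j$.

\begin{theorem}\label{th:general}
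Let $\x_0,\x_1$ belong to the same component of $\{V\ne0\}$ and let $\tau\in\R$. Then $\x_1=\Phi(\tau;\x_0)$ if and only if
\begin{equation}\label{eq:general}
\mathcal F(\x_1,\x_0)=\pi\sum_{j=1}^sk_j\mathbf c_j-(\tau,0,\dots,0)^T
\end{equation}
for some integers $k_j$ such that $k_j$ is odd exactly when the segment $[\x_0,\x_1]$ meets $\Pi_j$. In that case $k_j=\beta_j\tau/\pi$ if this number is an odd integer, and otherwise $k_j$ is the even integer nearest to it.
\end{theorem}

\begin{proof}
Take any $f$ with $[f]=K(\x_0)^{-1}(\x_1-\x_0)$, and put $\rho=1+\lambda f$ and $\x_\theta=\x_0+\theta(\x_1-\x_0)$. By \eqref{eq:Kf},
$$
L(\x_\theta)=(1+\theta\lambda f)(M)\,L(\x_0),\qquad
K(\x_\theta)^{-1}(\x_1-\x_0)=\Big[\frac{f}{1+\theta\lambda f}\Big].
$$
The second identity holds for every complex $\theta$ such that $1+\theta\lambda f$ has no zero on the spectrum.

If $\mathbf w$ is a left eigenvector for an eigenvalue $\lambda$, then $\mathbf wL$ has no zero in $\{V\ne0\}$, and $\mathbf wL(\x_\theta)=(1-\theta+\theta\rho(\lambda))\,\mathbf wL(\x_0)$. Hence $\rho$ does not vanish on the spectrum and is positive at the real eigenvalues. Moreover, $\rho(\lambda_j)$ is a negative number exactly when the segment meets $\Pi_j$.

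The integral of $\lambda f/(1+\theta\lambda f)$ from $\theta=0$ to $\theta=1$ is a branch of $\log\rho$. Near an eigenvalue at which $\rho$ is not negative, both indented paths give the principal branch $\Log\rho$. Near one at which $\rho$ is negative, they give $\Log(-\rho)\pm i\pi$. Let $\Lambda$ be $\Log\rho$ in the first case and $\Log(-\rho)$ in the second. Then
$$
\mathcal F(\x_1,\x_0)=-[\Lambda/\lambda].
$$
If $0$ is an eigenvalue, the singularity there is removable, since $\rho(0)=1$.

Suppose that $\x_1=\Phi(\tau;\x_0)$. We may take $f=(e^{\tau\lambda}-1)/\lambda$, so that $\rho=e^{\tau\lambda}$. With the integers described at the end of the statement, $\Lambda$ equals $\tau\lambda-i\pi k_j$ near $\lambda_j$, $\tau\lambda+i\pi k_j$ near $\bar\lambda_j$, and $\tau\lambda$ near the real eigenvalues. This is \eqref{eq:general}, with the required parities. The integers are unique because the $\mathbf c_j$ are linearly independent.

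Conversely, assume \eqref{eq:general} and put $\psi=\Lambda/\lambda+\pi\sum_jk_jc_j$. The parity condition gives $e^{\lambda\psi}=\rho$, that is, $f=(e^{\lambda\psi}-1)/\lambda$. The right-hand side is an entire function of $(\lambda,\psi)$, and \eqref{eq:general} says that $\psi\equiv\tau$ modulo $p$. Therefore $[f]=[(e^{\tau\lambda}-1)/\lambda]$, which means that $\x_1=\Phi(\tau;\x_0)$.
\end{proof}

Let $\Sigma$ be the hyperplane where the first coordinate vanishes, and let $L_1$ be the first component of $L$. For $\x_0\in\Sigma$ with $L_1(\x_0)<0$, the left Poincar\'e half-map $P(\x_0)$ is the first return to $\Sigma$, if there is one.

\begin{corollary}\label{cor:halfmap}
Let $\x_0\in\Sigma$, $L_1(\x_0)<0$ and $V(\x_0)\ne0$. Consider the pairs $(\x_1,k)$, with $\x_1\in\Sigma$ in the component of $\x_0$ and $k\in\mathbb Z^s$ of the prescribed parities, that solve the last $n-1$ equations of \eqref{eq:general}. For each of them define $\tau$ by the first equation.
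\begin{enumerate}
\item $P(\x_0)$ exists if and only if some solution has $\tau>0$. It is given by the solution with the least positive $\tau$, and this value is the flight time.
\item Let $n=3$. If a solution satisfies $\tau>0$, $L_1(\x_1)>0$, and either $s=0$ or $k_1\leqslant1$, then $\x_1=P(\x_0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item follows from Theorem \ref{th:general}. For the second, let $\xi(t)$ be the first coordinate of $\Phi(t;\x_0)$ and let $\lambda$ be a real eigenvalue. If $\xi$ vanished in $(0,\tau)$, it would have at least four zeros in $[0,\tau]$ counted with multiplicity, because $\xi'(0)<0<\xi'(\tau)$. By Rolle's theorem, $\xi''-\lambda\xi'$ would have two zeros in $(0,\tau)$. This function solves a second order equation whose characteristic roots either are real or satisfy $\beta_1\tau\leqslant\pi$, so it would vanish identically. Then $\xi'$ could not change sign, a contradiction.
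\end{proof}

\begin{remark}
For system \eqref{eq:lienard} we have, on $\Sigma$,
$$
V=Dy^2-aTy+a^2,\qquad K^{-1}d\x=(Ty-a,\,-y)^T\,dy/V.
$$
If the eigenvalues are $\alpha\pm i\beta$, then $\mathbf c_1=(\beta^2-\alpha^2,\alpha)^T/(\beta D)$. So the second equation of \eqref{eq:general} is \eqref{eq:planar}, and the first one becomes $\tau=k\pi/\beta+\int_{y_1}^{y_0}a\,dy/V$. This is the flight time found in \cite{CF}.
\end{remark}

\begin{remark}\label{rem:limits}
Two features of the planar case are necessarily lost. First, finitely many levels do not suffice. For $0<\varepsilon<1/2$, the function $\xi=-1+\varepsilon e^t+(1-\varepsilon)e^{-t}\cos t$ solves $\xi'''+\xi''-2\xi=2$, vanishes at $0$, is negative for $0<t<\log(1/\varepsilon-1)$ and is eventually positive. Hence $k_1$ is unbounded on the half-map of a single system in $\R^3$. Second, for $n=4$ the choice of the least $\tau$ cannot be omitted even for real eigenvalues, as the solution $t(t-1)(t-2)(t-3)$ of $\xi^{(4)}=24$ shows.
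\end{remark}

\section{Poincar\'e half-maps for three-dimensional homogeneous systems}\label{sec:slopes}

Let now $n=3$ and $\mathbf b=0$, and let $\xi$ be the first coordinate of a solution. We assume observability, that is, $(\xi,\xi',\xi'')$ are linear coordinates in $\R^3$. The \emph{slope} of a point of $\Sigma$ with $\xi'\ne0$ is
$$
u=T-\xi''/\xi'.
$$
It is a projective coordinate on the set of lines of $\Sigma$ through the origin, and it is infinite at the tangency line.

A \emph{half-orbit} is an arc of an orbit that meets $\Sigma$ only at its two ends, and does so transversally. The \emph{transition curve} $\Gamma_p$ is the set of pairs $(u_0,u_1)$ of initial and final slopes of half-orbits. By the symmetry $\x\mapsto-\x$, it is the same for both sides of $\Sigma$.

Multiplying $\xi$ by an exponential translates the slopes and the roots of $p$, and rescaling time rescales them. Reversing time shows that the map
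$$
\mathcal R(u_0,u_1)=(-u_1,-u_0)
$$
takes $\Gamma_p$ to the transition curve of the polynomial $-p(-\lambda)$. In the proofs we may therefore suppose that
\begin{equation}\label{eq:depressed}
p(\lambda)=\lambda^3+A\lambda+B.
\end{equation}

\begin{lemma}\label{lem:param}
Assume \eqref{eq:depressed}. Let $g$ solve $p(d/dt)g=0$ with $g(0)=g'(0)=0$ and $g''(0)=1$. Put $\bar g(t)=g(-t)$ and $U=g'/g$, and let $\tau^*\leqslant+\infty$ be the first positive zero of $g\bar g$. Then $\Gamma_p$ is parametrized by the flight time as
$$
u_0=U(\tau),\qquad u_1=U(-\tau),\qquad 0<\tau<\tau^*.
$$
Moreover, $(u_0,u_1)\to(+\infty,-\infty)$ as $\tau\to0$, and
\begin{equation}\label{eq:uprime}
u_0'=-\frac{\bar g}{g^2},\qquad u_1'=\frac{g}{\bar g^2},\qquad p(u_i)=-(u_0-u_1)\,u_i'\quad(i=0,1).
\end{equation}
\end{lemma}

\begin{proof}
Both $g'^2-gg''$ and $\bar g$ solve $w'''+Aw'-Bw=0$ with initial data $(0,0,1)$, so they coincide. Thus $U'=-\bar g/g^2$, which gives the first two formulas and also $U''(t)=-U'(t)(2U(t)+U(-t))$. Substitution in the Riccati equation $U''+3UU'+p(U)=0$ gives the third formula. The limit follows from $U(t)\sim2/t$.

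Up to a factor, the solution with initial slope $u_0$ is $\xi=g'-u_0g=g\,(U-u_0)$. Since $U'<0$ on $(0,\tau^*)$, each $\tau$ in this interval is the flight time of the half-orbits with $u_0=U(\tau)$, and of no others. The function $\xi(\tau+t)$ is a multiple of $g'(t)-u_1g(t)$ and vanishes at $t=-\tau$, so $u_1=U(-\tau)$.

Suppose that a half-orbit has flight time $\tau\geqslant\tau^*$. Reversing time if necessary, we have $g(\tau^*)=0$. Then $\xi(\tau^*)=g'(\tau^*)\leqslant0$, while $\xi>0$ on $(0,\tau)$. This forces $\tau=\tau^*$ and $g'(\tau^*)=0$. Hence $\xi'(\tau)=g''(\tau^*)\geqslant0$, which contradicts a transversal return.
\end{proof}

When $p(u_0)p(u_1)\ne0$, define
$$
I_k(u_0,u_1)=\PV\int_{-\infty}^{+\infty}\frac{u^k\,du}{p(u)}-\PV\int_{u_1}^{u_0}\frac{u^k\,du}{p(u)},\qquad k=0,1.
$$
The next statement is a projective form of \eqref{eq:planar}. It does not single out an eigenvalue, and the three constants of \eqref{eq:planar} merge into one.

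\begin{theorem}\label{th:slopes}
A pair $(u_0,u_1)$ with $u_0\ne u_1$ belongs to $\Gamma_p$ if and only if all the real roots of $p$ lie strictly between $u_0$ and $u_1$ and
$$
I_0(u_0,u_1)=0<I_1(u_0,u_1).
$$
The flight time is $I_1(u_0,u_1)$. The curve $\Gamma_p$ meets the diagonal if and only if $p$ has non-real roots. It then does so only at $(\lambda,\lambda)$, where $\lambda$ is the real root.
\end{theorem}

\begin{proof}
Along $\Gamma_p$, the slope $u_0$ decreases from $+\infty$ and $u_1$ increases from $-\infty$. By \eqref{eq:uprime}, they reach a root exactly when $u_0=u_1$. This proves the claim on the position of the roots. If $u_0=u_1=\lambda$, then $\lambda$ is the only real root and $p'(\lambda)=u_1'-u_0'>0$, so the other roots are not real.

Off the diagonal, \eqref{eq:uprime} gives $dI_0/d\tau=0$ and $dI_1/d\tau=1$, and both $I_k$ tend to $0$ with $\tau$. They have no jump at the diagonal, because $|u_0-\lambda|/|u_1-\lambda|$ has the same positive limit from both sides. Hence $I_0=0$ and $I_1=\tau$.

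If $p$ has non-real roots, then $I_1-\lambda I_0$ is bounded, so $\tau^*<+\infty$. Whenever $\tau^*$ is finite, $u_0\to-\infty$ or $u_1\to+\infty$ as $\tau\to\tau^*$, and the curve crosses the diagonal.

For the converse, note that $I_0$ is strictly monotone in each variable on each of the two quadrants allowed by the condition on the roots. Thus $\Gamma_p$ exhausts $\{I_0=0\}$ in a quadrant as soon as one of its coordinates sweeps the corresponding half-line. For non-real roots this happens in both quadrants, by the previous paragraph.

If all the roots are real, then $\tau^*=+\infty$. Since $I_1\to+\infty$, one coordinate tends to a root, which settles the quadrant $u_0>u_1$. Furthermore, the integrals over $\R$ vanish, as one sees by closing the contours. So $I_k(u_1,u_0)=-I_k(u_0,u_1)$, and the solutions of $I_0=0$ with $u_0<u_1$ have $I_1<0$.
\end{proof}

\section{Analysis of the transition curves}\label{sec:analysis}

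From now on, \emph{zeros are counted with multiplicity}. A \emph{decreasing curve} is the graph of an analytic function $u_0\mapsto u_1$, defined on an open interval, with negative derivative. We choose a parameter $\ell$, whose derivatives are denoted by dots, such that
$$
\dot u_0=e^\sigma,\qquad\dot u_1=-e^{-\sigma}
$$
for some function $\sigma$. We put
$$
r=\frac{u_0-u_1}2,\qquad m=\frac{u_0+u_1}2,\qquad z=\sinh\sigma.
$$
Then $\dot r=\cosh\sigma$ and $\dot m=z$. So $r$, which may have either sign, is also a parameter, and
\begin{equation}\label{eq:dr}
\frac{dm}{dr}=\tanh\sigma,\qquad\frac{dz}{dr}=\dot\sigma,\qquad\frac{d^2z}{dr^2}=\frac{\ddot\sigma}{\cosh\sigma}.
\end{equation}
Define $\kappa=r\dot\sigma-z$ and $S=r^2\ddot\sigma$. Where $\ddot\sigma\ne0$, define also
$$
h=2\cosh\sigma+r\frac{\dddot\sigma}{\ddot\sigma},\qquad
\mu=(6z-2r\dot\sigma)\frac{\dot\sigma}{\ddot\sigma},
$$
$$
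\Xi=(3z-r\dot\sigma)\frac{\dddot\sigma}{\ddot\sigma}+2r\ddot\sigma-2\dot\sigma\cosh\sigma.
$$
The function $\varphi(z)=z\sqrt{1+z^2}$ is strictly convex for $z\geqslant0$. Direct substitution gives
\begin{equation}\label{eq:identities}
\dot\mu=6z-2\,\Xi\,\frac{\dot\sigma}{\ddot\sigma},\qquad
r\,\Xi=h\,(2z-\kappa)+2S-6\varphi(z).
\end{equation}

The map $\mathcal R$ preserves $r$ and $\ell$ and changes the sign of $\sigma$. The map $-\mathrm{id}$ changes the signs of $r$, $\dot\sigma$ and $\Xi$, and preserves $\sigma$, $\ddot\sigma$, $\kappa$, $S$ and $h$.

We call $\Gamma_p$ \emph{positive} if $p$ is positive at its inflection point, that is, if $B>0$ in \eqref{eq:depressed}. If $B<0$, then $\mathcal R\Gamma_p$ is positive. If $B=0$, then $g$ is even and $\sigma\equiv0$.

\begin{lemma}\label{lem:positive}
On a positive transition curve $\Gamma_p$,
$$
\sigma>0,\qquad\dot\sigma<0,\qquad\ddot\sigma>0,\qquad\Xi=0,\qquad\mu=p''(m)<0.
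$$
Moreover, $h\leqslant3\varphi(z)/z$ where $\kappa\leqslant0$, and $h<3\varphi'(z)$ where $\kappa>0$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:depressed}. By \eqref{eq:uprime}, $d\ell=-d\tau/\sqrt{g\bar g}$ and $\sigma=\frac32\log(\bar g/g)$. Put $\omega=2/\sqrt{g\bar g}>0$. Since $g'/g=u_0$ and $\bar g'/\bar g=-u_1$, we obtain
\begin{equation}\label{eq:structure}
\omega\dot\sigma=6m,\qquad\dot\omega=2r,\qquad\dot m=\sinh\sigma.
\end{equation}
The expansion $g=\frac{\tau^2}2-\frac{A\tau^4}{24}-\frac{B\tau^5}{120}+\cdots$ gives $\sigma\sim B\tau^3/20$ and $m\sim-B\tau^2/20$ as $\tau\to0$. By \eqref{eq:structure}, the conditions $\sigma>0>m$ persist as $\ell$ decreases. Hence $\sigma>0>\dot\sigma$ on the whole curve.

Differentiation of the first equation in \eqref{eq:structure} gives
\begin{equation}\label{eq:higher}
\omega\ddot\sigma=6z-2r\dot\sigma=2(2z-\kappa),\qquad
\omega\dddot\sigma=4(\dot\sigma\cosh\sigma-r\ddot\sigma).
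\end{equation}
Thus $\ddot\sigma>0>\dddot\sigma$ for $r\geqslant0$. These signs persist as $\ell$ decreases, because
$$
\frac{d}{d\ell}(\omega^2\ddot\sigma)=4\omega\dot\sigma\cosh\sigma<0,\qquad
\frac{d}{d\ell}(\omega^3\dddot\sigma)=4\omega^2z\dot\sigma^2>0.
$$
Equations \eqref{eq:structure} and \eqref{eq:higher} also give $\Xi=0$, $\mu=6m=p''(m)$ and $2z-\kappa>0$. By \eqref{eq:identities},
\begin{equation}\label{eq:h}
h\,(2z-\kappa)=6\varphi(z)-2S.
\end{equation}
As $S\geqslant0$, this proves the bound on $h$ where $\kappa\leqslant0$.

If $\kappa>0$, then $r<0$. For $r\leqslant0$ we have
$$
\frac{d}{d\ell}(z-\kappa)=\frac{\omega\dddot\sigma}4<0,\qquad
\frac{d}{d\ell}(S-2\kappa)=2r(\cosh\sigma-1)\ddot\sigma+r^2\dddot\sigma\leqslant0.
$$
Both functions equal $2z>0$ at $r=0$, so $z>\kappa$ and $S>2\kappa$ for $r<0$. Therefore, where $\kappa>0$, equation \eqref{eq:h} yields
$$
(3\varphi'(z)-h)(2z-\kappa)\cosh\sigma=6z^2(z-\kappa)+2S\cosh\sigma-3\kappa>0.
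$$
This finishes the proof.
\end{proof}

The next two lemmas describe what happens when a different line of $\Sigma$ is sent to infinity.

\begin{lemma}\label{lem:inversion}
Let a decreasing curve lie in $\{u_0u_1>0\}$, and mark with tildes the quantities of its image under $\tilde u_i=-1/u_i$. Then
$$
\tilde r=\frac r{u_0u_1},\qquad d\tilde\ell=\frac{d\ell}{u_0u_1},\qquad
\tilde\sigma=\sigma+\log\frac{u_1}{u_0},\qquad
\frac{d^2\tilde\sigma}{d\tilde\ell^2}=(u_0u_1)^2\,\ddot\sigma,
$$
and $\kappa$, $S$ and $h$ are unchanged.
\end{lemma}

\begin{proof}
The first three formulas are immediate, and they show that the operator $r\,d/d\ell$ is unchanged. Using $2r=u_0-u_1$, we find
$$
\tilde\kappa=r\Big(\dot\sigma-\frac{e^{-\sigma}}{u_1}-\frac{e^\sigma}{u_0}\Big)-\frac{u_1e^\sigma}{2u_0}+\frac{u_0e^{-\sigma}}{2u_1}=r\dot\sigma-\sinh\sigma=\kappa.
$$
The rest follows from $S=r\dot\kappa$ and $h=r\dot S/S$, and from continuity at $r=0$.
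\end{proof}

\begin{lemma}\label{lem:super}
Let a decreasing curve lie in $\{u_0<0,\ u_1<0\}$. Suppose that its image under $\tilde u_i=-1/u_i$ is an arc of $\Gamma_p$ or of $-\Gamma_p$, with $\Gamma_p$ positive. Then $\ddot\sigma>0$, and $\Xi>0$ at every point where $\sigma>0>\dot\sigma$.
\end{lemma}

\begin{proof}
The sign of $\ddot\sigma$ is given by Lemmas \ref{lem:positive} and \ref{lem:inversion}. Write the second identity of \eqref{eq:identities} for the curve and for its image, on which $\tilde\Xi=0$, and subtract. We get
$$
\Xi=2\,\frac{\tilde z-z}{r}\,\big(3\varphi[z,\tilde z]-h\big),
$$
where $\varphi[z,\tilde z]$ is the divided difference. Since $\tilde\sigma-\sigma=\log\frac{|m|+r}{|m|-r}$, the quotient $(\tilde z-z)/r$ is positive, also in the limit $r=0$.

Take a point with $\sigma>0>\dot\sigma$. There $z$ and $\tilde z$ are positive. If $\kappa\leqslant0$, convexity and Lemma \ref{lem:positive} give
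$$
3\varphi[z,\tilde z]>3\varphi(\tilde z)/\tilde z\geqslant h.
$$
If $\kappa>0$, then $r\dot\sigma=\kappa+z>0$. So $r<0$ and $z>\tilde z$, and now
$$
3\varphi[z,\tilde z]>3\varphi'(\tilde z)>h.
$$
In both cases $\Xi>0$.
\end{proof}

To turn this inequality into a count we use a classical property of tridiagonal cooperative systems (compare \cite{Sch}). We include its proof.

\begin{lemma}\label{lem:linear}
On an open interval, let
$$
\Delta'=\eta,\qquad\eta'=a_1\Delta+a_2\eta+a_3Y,\qquad Y'=a_4\eta-F,
$$
where all the functions are analytic and $a_1,a_3,a_4>0$. If $F\equiv0$, then $\Delta\equiv0$ or $\Delta$ has at most two zeros. If $F>0$, then $\Delta$ has at most three zeros, and if it has three, it is positive to the left of the first one.
\end{lemma}

\begin{proof}
Eliminating $\eta$ and $Y$ gives $\mathcal L\Delta=-a_3F$, where $\mathcal L$ is a monic linear operator of order three. It is enough to work to the right of an arbitrary point. Take the fundamental matrix of the homogeneous system that is the identity at that point, and let $W_1,W_2,W_3$ be its leading principal minors.

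The off-diagonal coefficients of the system are nonnegative, so $W_1>0$. The $2\times2$ minors of the first two columns satisfy
$$
w_{12}'=a_2w_{12}+a_3w_{13},\quad w_{13}'=a_4w_{12}+w_{23},\quad w_{23}'=a_1w_{13}+a_2w_{23},
$$
with initial value $(1,0,0)$. For the same reason, $W_2=w_{12}>0$. Also $W_3>0$, by Liouville's formula.

The successive Wronskians of the first row are $W_1$, $W_2$ and $a_3W_3$. Since they are positive, we have P\'olya's factorization \cite{Po}
$$
\mathcal L\Delta=\rho_3\Delta_2',\qquad\Delta_2=\rho_2\Delta_1',\qquad\Delta_1=\rho_1\Delta_0',\qquad\Delta_0=\rho_0\Delta,
$$
with positive functions $\rho_i$. The bounds follow from Rolle's theorem.

Suppose that $F>0$ and that $\Delta$ has three zeros. Then $\Delta_1$ has exactly two and $\Delta_2$ exactly one, all in the closed interval spanned by the zeros of $\Delta$. To the left of this interval, $\Delta_2'<0$ gives successively $\Delta_2>0$, $\Delta_1<0$ and $\Delta_0>0$.
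\end{proof}

Given two decreasing curves $\Gamma_1$ and $\Gamma_2$, we define on their common $r$-interval
$$
d(r)=m_2(r)-m_1(r),\qquad Z(r)=z_2(r)-z_1(r).
$$
The zeros of $d$ are the intersections of the curves, with their multiplicities. By \eqref{eq:dr}, $d'$ is the product of $Z$ and a positive analytic function.

\begin{proposition}\label{prop:comparison}
Let $\Gamma_1$ be a positive transition curve and let $\Gamma_2$ be a decreasing curve with $\ddot\sigma_2>0$. Put $R=\{r:\sigma_2>0>\dot\sigma_2\}$.
\begin{enumerate}
\item The set $R$ is an initial interval, possibly empty, of the range of $r$ on $\Gamma_2$. Outside $R$, the function $Z$ has at most one zero.
\item If $\Xi_2>0$ on $R$, then $Z$ has at most three zeros. If it has three, it is positive to the right of the last one.
\item If $\Gamma_2$ is also a positive transition curve, then $Z\equiv0$ or $Z$ has at most two zeros.
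\end{enumerate}
\end{proposition}

\begin{proof}
The claim on $R$ follows from the convexity of $z_2(r)$. At a zero of $Z$ outside $R$ we have $z_2=z_1>0$, hence $\dot\sigma_2\geqslant0$. From that point on, $Z'=\dot\sigma_2-\dot\sigma_1>0$. This proves item 1.

Let $r_1(z)$ be the inverse function of $z_1$, and $r_2(z)$ that of $z_2|_R$. The zeros of $Z$ in $R$ correspond, with the same multiplicities, to those of $\Delta=r_2-r_1$ on the common $z$-interval, which lies in $(0,+\infty)$. With primes denoting $d/dz$, we have
$$
r_i'=\frac1{\dot\sigma_i}<0,\qquad r_i''=-\frac{\ddot\sigma_i}{\dot\sigma_i^3\cosh\sigma}>0.
$$
The definition of $\mu$ and the first identity of \eqref{eq:identities} become
$$
\mu_i\,r_i''\cosh\sigma=2r_ir_i'-6z\,r_i'^2,\qquad
\mu_i'=6r_i'\tanh\sigma-\frac{2\,\Xi_i}{\ddot\sigma_i\cosh\sigma}.
$$
Put $Y=\mu_2-\mu_1$ and subtract. Since $\Xi_1=0$,
\begin{align*}
\Delta''&=\frac{2r_2'}{\mu_1\cosh\sigma}\,\Delta+\frac{2r_1-6z(r_1'+r_2')}{\mu_1\cosh\sigma}\,\Delta'-\frac{r_2''}{\mu_1}\,Y,\\
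Y'&=6\tanh\sigma\,\Delta'-\frac{2\,\Xi_2}{\ddot\sigma_2\cosh\sigma}.
\end{align*}
As $\mu_1<0$, Lemma \ref{lem:linear} applies. In item 3 we have $\Xi_2=0$ and $R$ is the whole range, so that item follows.

In item 2, $Z$ has at most three zeros in $R$. Suppose that it has three there. Then $\Delta>0$ to the left of its first zero. The functions $z_i$ are decreasing, so $Z>0$ immediately to the right of its last zero in $R$. The next zero would have $Z'\leqslant0$, which is impossible outside $R$. Hence $Z$ stays positive. If $Z$ has at most two zeros in $R$, the conclusion follows from the first paragraph.
\end{proof}

\section{Sharp bound for crossing invariant cones}\label{sec:cones}

Let $M^-$ and $M^+$ be arbitrary real $3\times3$ matrices, and consider
\begin{equation}\label{eq:pwl}
\x'=\begin{cases}M^-\x,&x_1<0,\\M^+\x,&x_1>0,\end{cases}\qquad\x=(x_1,x_2,x_3)^T.
\end{equation}
Let $\mathcal S\subset\Sigma$ be the open sector where the first components of both vector fields are negative. A left half-orbit from $\mathcal S$ to $-\mathcal S$, followed by a right half-orbit from $-\mathcal S$ to $\mathcal S$, defines a return map on rays.

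\begin{definition}
A crossing invariant cone is the union of the orbits through a ray that is fixed by this return map. The cone is isolated if the fixed point is isolated, and its multiplicity is that of the fixed point.
\end{definition}

\begin{theorem}\label{th:cones}
If system \eqref{eq:pwl} has an isolated crossing invariant cone, then it has at most four crossing invariant cones, counted with multiplicity. There are systems with exactly four distinct ones.
\end{theorem}

\begin{proof}
We may assume that $\mathcal S\ne\emptyset$ and that both sides have half-orbits.

Suppose that one side is not observable. Then $\xi$ solves a second order equation with non-real roots, and the flight time is constant. The half-map is therefore linear. It multiplies $\xi'$ by a negative number and acts on the invariant line $\{\xi=\xi'=0\}$ by a positive one. We take as slope any projective coordinate that is infinite on that line. The transition curve is then a straight line with negative derivative, so $\ddot\sigma\equiv0$.

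Let $u$ and $\tilde u$ be the slopes of the left and right sides. They are related by a M\"obius map. After an affine change of each of them, either $\tilde u=u$ and $\mathcal S$ corresponds to $u\in J=\R$, or $\tilde u=-1/u$ and $\mathcal S$ corresponds to one of the half-lines $J=\pm(0,+\infty)$.

Let $\Gamma_1$ be the left transition curve. Let $\tilde\Gamma_2$ be the right one with its two coordinates interchanged. Let $\Gamma_2$ be the arc of $\tilde\Gamma_2$ that lies over $J\times J$, written in the coordinate $u$. It is connected, by monotonicity. The crossing invariant cones correspond to the points of $\Gamma_1\cap\Gamma_2$, with the same multiplicities. If $Z\equiv0$, then $d$ is constant and no cone is isolated. Otherwise, by Rolle's theorem, it is enough to show that $Z$ has at most three zeros.

By Lemmas \ref{lem:positive} and \ref{lem:inversion}, each $\ddot\sigma_i$ either vanishes identically or never vanishes. If $\ddot\sigma_1\ddot\sigma_2\leqslant0$, then by \eqref{eq:dr} either $Z''$ has no zero or $Z$ is affine. So $Z$ has at most two zeros.

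In the remaining situation we may assume, applying $\mathcal R$ to both curves, that $\ddot\sigma_1,\ddot\sigma_2>0$. The interchange of coordinates is $-\mathcal R$. Hence the symmetries of Section \ref{sec:slopes} give
$$
\Gamma_1=\varepsilon_1\Gamma_{p_1},\qquad\tilde\Gamma_2=\varepsilon_2\Gamma_{p_2},
$$
with $\varepsilon_i=\pm1$ and both $\Gamma_{p_i}$ positive. We are still free to apply $-\mathrm{id}$ to both curves and to exchange their roles.

\emph{Case 1: $\tilde u=u$.} Take $\varepsilon_1=1$. If $\varepsilon_2=1$, item 3 of Proposition \ref{prop:comparison} gives at most two zeros. If $\varepsilon_2=-1$, then $\dot\sigma_2>0>\dot\sigma_1$ and $Z'>0$.

\emph{Case 2: $\tilde u=-1/u$, and both $\varepsilon_1u$ and $\varepsilon_2\tilde u$ are positive on $\mathcal S$.} Take $\varepsilon_1=1$. Then $u>0$ and $\varepsilon_2=-1$, so $\tilde\sigma_2$ is increasing. By Lemma \ref{lem:inversion},
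$$
\dot\sigma_2=\frac{d\tilde\sigma_2}{d\ell}+\frac{e^{\sigma_2}}{u_0}+\frac{e^{-\sigma_2}}{u_1}>0,
$$
and again $Z'>0$.

\emph{Case 3: $\tilde u=-1/u$, and $\varepsilon_1u$ or $\varepsilon_2\tilde u$ is negative on $\mathcal S$.} We can arrange that $\varepsilon_1=1$ and $J=(-\infty,0)$. Then Lemma \ref{lem:super} and item 2 of Proposition \ref{prop:comparison} show that $Z$ has at most three zeros. The upper bound is proved.

For sharpness, consider a planar system
\begin{equation}\label{eq:pwlplanar}
\mathbf y'=N^\pm\mathbf y+\mathbf b^\pm\quad\text{for }\pm x_1>0,\qquad\mathbf y=(x_1,x_2)^T.
\end{equation}
Its homogenization $\mathbf y'=N^\pm\mathbf y+x_3\mathbf b^\pm$, $x_3'=0$ has the form \eqref{eq:pwl}. The crossing periodic orbits of \eqref{eq:pwlplanar} correspond to the crossing invariant cones in $\{x_3>0\}$, with the same multiplicities.

Llibre and Ponce \cite{LP} proved that the system of Huan and Yang \cite{HY12}, in which both matrices $N^\pm$ have non-real eigenvalues, has three crossing limit cycles. These cycles cross $\{x_1=0\}$ in both directions, so the upper right entries of $N^-$ and $N^+$ have the same sign. Hence the two linear flows in $\{x_3=0\}$ rotate in the same sense, and this plane provides a fourth cone.
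\end{proof}

\begin{remark}\label{rem:four}
Total multiplicity four is possible only in Case 3 with $\varepsilon_2=-1$. Indeed, if $\varepsilon_2=1$, the arc of $\tilde\Gamma_2$ leaves the positive quadrant, as $\ell$ increases, through $\tilde u_1=0$. Then $u_1\to-\infty$, $r\to+\infty$ and $\sigma_2\to-\infty$. So $Z<0$ for large $r$, and Proposition \ref{prop:comparison} excludes three zeros.
\end{remark}

\begin{remark}
By the upper bound, the four cones of the example are simple. They therefore persist on an open set of pairs $(M^-,M^+)$. In particular, four cones also occur for pairs without a common invariant plane.
\end{remark}

\section{Recovery of planar systems: limit cycles and their multiplicities}\label{sec:planar}

For a planar system with two foci, the plane $\{x_3=0\}$ uses one of the four available cones. The next proof shows that one cone is lost even when that plane is not a crossing cone.

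\begin{theorem}\label{th:three}
Every system \eqref{eq:pwlplanar} has at most three crossing limit cycles, counted with multiplicity.
\end{theorem}

\begin{proof}
Suppose otherwise. By Theorem \ref{th:cones}, the cycles give cones of total multiplicity four, and there are no other cones. By Remark \ref{rem:four}, we may assume that $\Gamma_1=\Gamma_{p_1}$, $\tilde\Gamma_2=-\Gamma_{p_2}$ and $J=(-\infty,0)$. Write $p=p_1$.

Before the normalizations, the line $\Sigma\cap\{x_3=0\}$ has slope $0$ for both sides, and $0$ is a root of both characteristic polynomials. Let $\lambda$ be its present coordinate $u$, so that $p(\lambda)=0$. By Theorem \ref{th:slopes}, $\lambda$ lies between the coordinates of any intersection point, so $\lambda\in J$. By the same theorem, each curve can meet the diagonal only at $(\lambda,\lambda)$.

If both curves did so, $\{x_3=0\}$ would be one more cone. Hence the zeros $r_1\leqslant r_2\leqslant r_3\leqslant r_4$ of $d$ are nonzero and have the same sign. Exchanging the curves and applying $-\mathrm{id}$ preserves the configuration and changes this sign, so we take $r_1>0$. The curve $-\Gamma_{p_2}$ then has points on both sides of the diagonal, and so $\Gamma_2$ passes through $(\lambda,\lambda)$ at $r=0$.

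The three zeros of $Z$ interlace with those of $d$. By Proposition \ref{prop:comparison}, the second one lies in $R$, and $Z<0$ to the left of the first one. Consequently, $[0,r_2]\subset R$, and $d>0$ to the left of $r_1$.

Introduce the functions
$$
O=\frac{p(u_0)+p(u_1)}2=p(m)+\frac{r^2}2p''(m),\qquad
E=\frac{p(u_0)-p(u_1)}2=r\,(r^2+p'(m)).
$$
Along $\Gamma_2$, whose subscript we omit, put
$$
C=O-E\tanh\sigma,\qquad H=p''(m)\cosh\sigma-(r^2+p'(m))\,\dot\sigma.
$$
Differentiation and \eqref{eq:identities} give $dC/dr=rH/\cosh^3\sigma$ and, on $R$,
\begin{equation}\label{eq:chain}
\frac d{d\ell}\frac H{\dot\sigma}=\frac{\ddot\sigma\cosh\sigma}{\dot\sigma^2}\big(\mu-p''(m)\big),\qquad
\frac d{d\ell}\big(\mu-p''(m)\big)=-2\,\Xi\,\frac{\dot\sigma}{\ddot\sigma}>0.
\end{equation}

From slightly before $r_1$ onwards, both curves lie in the quadrant $Q$ where $u_0$ is above all the real roots of $p$ and $u_1$ is below them. In $Q$ we have $E>0$, and $I_0$ has negative derivative with respect to $m$. Since $I_0$ vanishes on $\Gamma_1$, its restriction to $\Gamma_2$ is the product of $d$ and a negative function. Moreover,
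$$
\frac{dI_0}{dr}=\frac{2C}{|p(u_0)p(u_1)|}.
$$
It follows that $C>0$ immediately to the left of $r_1$. By Rolle's theorem, $C$ has two zeros, counted with multiplicity, one at a point $s_1\in[r_1,r_2]$ and the other in $[r_2,r_3]$.

Now $C(0)=p(\lambda)=0$. Hence $H$ is positive at some point of $(0,s_1)$ and negative at a later point $s_0<s_1$. So $H/\dot\sigma$ has positive derivative somewhere before $s_0$. By \eqref{eq:chain}, it keeps increasing on the rest of $R$. Therefore $H<0$ on $R\cap[s_0,+\infty)$.

Thus $s_1$ is a simple zero of $C$. The next zero $s_2$ satisfies $s_2\notin R$, so $r_2<s_2\leqslant r_3$, and $C<0$ on $(s_1,s_2)$. In particular $H(s_2)\geqslant0$. Also $I_0(s_2)<I_0(r_2)=0$, so $d(s_2)>0$.

On $\Gamma_1\cap Q$, equation \eqref{eq:uprime} gives $O=E\tanh\sigma_1>0$. In $Q$ we have $\partial O/\partial m=2r^2+E/r>0$. Since $d(s_2)>0$, the function $O$ is positive at the point $s_2$ of $\Gamma_2$, and so $\tanh\sigma=O/E>0$ there. As $s_2\notin R$, we get $\dot\sigma(s_2)\geqslant0$. Then $\sigma>0$ from $s_2$ onwards, and $m_2(s_2)\leqslant m_2(r_3)=m_1(r_3)$. By Lemma \ref{lem:positive}, $p''(m_2(s_2))<0$. Hence
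$$
H(s_2)=p''(m)\cosh\sigma-E\dot\sigma/r<0,
$$
a contradiction.
\end{proof}

For real eigenvalues the bound drops by one. The monotone system in the next proof is, in other variables, the one used in \cite{XY} to obtain the bound three for two invisible tangencies. The additional step is to determine its initial signs at the tangency point.

\begin{theorem}\label{th:two}
If $N^-$ and $N^+$ have only real eigenvalues, then system \eqref{eq:pwlplanar} has at most two crossing limit cycles, counted with multiplicity.
\end{theorem}

\begin{proof}
Assume that a crossing periodic orbit exists. By the canonical form of \cite{FPT}, such orbits correspond to the solutions of $P_1(y)=P_2(y-b)+b$ with $y>\max\{0,b\}$. Here $b$ is a constant, and $P_1,P_2$ are left half-maps of systems \eqref{eq:lienard} with real eigenvalues. By \cite{CF}, each of these systems has $a>0$, and its half-map is the restriction of an analytic decreasing involution that fixes $0$ and satisfies \eqref{eq:planar} with $k=0$.

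Use the variables $r,m,\sigma$ on the graph of each $P_i$. Then $m_i(r)$ is even and analytic, and we must count the solutions $r>0$ of $m_1-m_2=b$. It suffices to prove that $\sigma_1-\sigma_2$ vanishes identically or has at most one positive zero.

Put $\theta=\tanh\sigma$, $q=r^2-m^2>0$, $\delta=D/a^2$ and $c=-T/(3a)$. Differentiating \eqref{eq:planar} once, and then once more, we obtain
\begin{equation}\label{eq:planarode}
\frac{m+r\theta}q-\delta(m-r\theta)=3c,\qquad q\,(1+\delta q)\frac{d\sigma}{dr}=2m.
\end{equation}
Hence $m=cr^2-\frac15(3c^3+c\delta)r^4+O(r^6)$. If $c=0$, then $m\equiv0$ by symmetry. If $c\ne0$, the second equation shows that $d\sigma/dr$, $\sigma$ and $m$ keep the sign of $c$ for all $r>0$. This settles the case $c_1c_2\leqslant0$. Applying $\mathcal R$, we may then assume that $c_1,c_2>0$.

Set $v=m/r$ and $w=r\,d\sigma/dr$. By the convexity of $m$, we have $0<v<\theta<1$ and $w>0$. With $\sigma$ as independent variable, \eqref{eq:planarode} gives
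$$
\frac{dv}{d\sigma}=\frac{\theta-v}w,\qquad
\frac{dw}{d\sigma}=1+\frac{\theta+w}v-\theta w-\frac{4(1-\theta v)}{1-v^2}.
$$
The first right-hand side decreases with $w$. The derivative of the second with respect to $v$ is
$$
-\frac{\theta+w}{v^2}+\frac{4(\theta(1+v^2)-2v)}{(1-v^2)^2}<-\frac\theta{v^2}+\frac{4\theta}{(1+v)^2}<0.
$$
So $(v_1-v_2,w_1-w_2)$ solves a linear system with negative off-diagonal coefficients. Once its components have opposite signs, they keep them.

Let $\nu=\delta/c^2$. The expansion of $m$ gives, as $\sigma\to0$,
$$
v_1-v_2=\frac{\nu_1-\nu_2}{40}\,\sigma^3+O(\sigma^5),\qquad
w_1-w_2=-\frac{\nu_1-\nu_2}5\,\sigma^3+O(\sigma^5).
$$
If $\nu_1\ne\nu_2$, it follows that $w_1-w_2$ never vanishes. Then $\log(r_1(\sigma)/r_2(\sigma))$, whose derivative is $1/w_1-1/w_2$, has at most one zero. The same holds for $\sigma_1(r)-\sigma_2(r)$. If $\nu_1=\nu_2$, the two graphs are homothetic by \eqref{eq:planar}, so $r_1(\sigma)/r_2(\sigma)$ is constant. Then $\sigma_1-\sigma_2$ has no positive zero or vanishes identically.
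\end{proof}

\begin{remark}
Both planar bounds are sharp. Three cycles occur in \cite{LP}, and two occur in systems with two saddles \cite{ALMT}. The last proof only uses $a>0$ for both half-maps, so it applies whenever both tangencies are invisible.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The integral characterization of Poincar\'e half-maps does not depend on planar topology. The form $K^{-1}d\x$ provides it in every dimension, with $\det K$ in the role of the inverse integrating factor and with one integer index for each pair of non-real eigenvalues. In general the equations describe all the returns to the section, and the first one is selected by its flight time (see Remark \ref{rem:limits}).

For homogeneous systems in $\R^3$ the first return is described exactly by one level curve. Its behaviour under projective changes of coordinate gives the sharp bound four for crossing invariant cones, and from it the bound three for planar crossing limit cycles with their multiplicities.

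We have not considered cones or cycles with sliding segments. The count of invariant cones in dimension four or higher is also left open. There the level sets are no longer curves, and the comparison argument of Section \ref{sec:analysis} does not apply.

\begin{thebibliography}{99}

\bibitem{AP} L. Q. Arakaki, D. Panazzolo, On the multiplicity of crossing limit cycles of double diagonalizable piecewise linear vector fields, arXiv:2611.23230.

\bibitem{ALMT} J. C. Art\'es, J. Llibre, J. C. Medrado, M. A. Teixeira, Piecewise linear differential systems with two real saddles, \emph{Math. Comput. Simulation} 95 (2014).

\bibitem{BG} L. R. Berrone, H. Giacomini, Inverse Jacobi multipliers, \emph{Rend. Circ. Mat. Palermo} 52 (2003).

\bibitem{CFF} V. Carmona, S. Fern\'andez-Garc\'ia, E. Freire, Saddle-node bifurcation of invariant cones in 3D piecewise linear systems, \emph{Physica D} 241 (2012).

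\bibitem{CF} V. Carmona, F. Fern\'andez-S\'anchez, Integral characterization for Poincar\'e half-maps in planar linear systems, \emph{J. Differential Equations} 305 (2021); arXiv:1910.13431.

\bibitem{CFGN} V. Carmona, F. Fern\'andez-S\'anchez, E. Garc\'ia-Medina, D. D. Novaes, Properties of Poincar\'e half-maps for planar linear systems and some direct applications to periodic orbits of piecewise systems, arXiv:2109.12673.

\bibitem{CFN1} V. Carmona, F. Fern\'andez-S\'anchez, D. D. Novaes, Uniqueness and stability of limit cycles in planar piecewise linear differential systems without sliding region, arXiv:2207.14634.

\bibitem{CFN2} V. Carmona, F. Fern\'andez-S\'anchez, D. D. Novaes, Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line, arXiv:2210.12125.

\bibitem{CFPT} V. Carmona, E. Freire, E. Ponce, F. Torres, Bifurcation of invariant cones in piecewise linear homogeneous systems, \emph{Internat. J. Bifur. Chaos} 15 (2005).

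\bibitem{CL} L. Chen, C. Liu, The discontinuous planar piecewise linear system with two nodes has at most two limit cycles, preprint (2025), as cited in \cite{AP}.

\bibitem{DO} C. Duval, V. Ovsienko, Lorentzian worldlines and the Schwarzian derivative, \emph{Funct. Anal. Appl.} 34 (2000).

\bibitem{FPT} E. Freire, E. Ponce, F. Torres, Canonical discontinuous planar piecewise linear systems, \emph{SIAM J. Appl. Dyn. Syst.} 11 (2012).

\bibitem{HY12} S.-M. Huan, X.-S. Yang, On the number of limit cycles in general planar piecewise linear systems, \emph{Discrete Contin. Dyn. Syst.} 32 (2012).

\bibitem{HY16} S.-M. Huan, X.-S. Yang, On the number of invariant cones and existence of periodic orbits in 3-dim discontinuous piecewise linear systems, \emph{Internat. J. Bifur. Chaos} 26 (2016).

\bibitem{LP} J. Llibre, E. Ponce, Three nested limit cycles in discontinuous piecewise linear differential systems with two zones, \emph{Dyn. Contin. Discrete Impuls. Syst. Ser. B} 19 (2012).

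\bibitem{Po} G. P\'olya, On the mean-value theorem corresponding to a given linear homogeneous differential equation, \emph{Trans. Amer. Math. Soc.} 24 (1922).

\bibitem{Sch} B. Schwarz, Totally positive differential systems, \emph{Pacific J. Math.} 32 (1970).

\bibitem{XY} Z. Xu, J. Yu, A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line, arXiv:2610.39490.

\end{thebibliography}

\end{document}
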